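\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PI}{\mathbb{P}_{I}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coll}{Coll}

\begin{document}

\title[A Short Proof of Borel Canonization]
{A Short Proof of Borel Canonization for Analytic Sets with Borel Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytic set $A\subseteq X^{2}$ can fail to be Borel even though each of
its vertical sections is Borel. Drucker showed that if there is a measurable
cardinal, then for every proper $\sigma$-ideal $I$ such a set is Borel over
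some $I$-positive Borel set, and over a co-$I$ one when $I$ is ccc. His proof
iterates ultrapowers of a generic extension and applies the absoluteness
theorems of Shoenfield and of Martin and Solovay. We give a proof that needs
none of these tools. It takes the Skolem hull of a homogeneous set and picks
a condition deciding one ordinal. The only absoluteness theorem it uses is
the one for analytic statements.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Borel Canonization}

Knowing that every class of an analytic equivalence relation is Borel does
not tell us that the relation is Borel, since the descriptions of the classes
need not fit together. One may still try to make them fit together on a large
set.

Largeness is measured by a $\sigma$-ideal $I$ on a Polish space $X$, with
$X\notin I$. Sets outside $I$ are \emph{$I$-positive}, and complements of
sets in $I$ are \emph{co-$I$}. The $I$-positive Borel sets under inclusion
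form a forcing notion $\PI$, and $I$ is called \emph{proper} or \emph{ccc}
when $\PI$ is. Kanovei, Sabok and Zapletal raised the following question:

\begin{problem}
\cite{ksz} Suppose that $I$ is proper and that $E$ is an analytic equivalence
relation whose classes are Borel. Must $E$ be Borel on some member of $\PI$?
\end{problem}

Drucker studied a property which implies a positive answer and makes no
mention of equivalence relations:

\begin{defn}
\cite{drucker} The ideal $I$ has \emph{rectangular Borel canonization} if,
whenever $A\subseteq X^{2}$ is analytic and every section
$A_{x}=\{y:(x,y)\in A\}$ is Borel, $A\cap(C\times X)$ is Borel for some
$C\in\PI$. If $C$ can always be chosen co-$I$, then $I$ has \emph{strong
rectangular Borel canonization}.
\end{defn}

For definable ccc ideals the strong property goes back to Fujita
\cite{fujita} and Ikegami \cite{ikegami}, who tied it to regularity
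properties of $\mathbf{\Sigma}^{1}_{2}$ sets. For arbitrary proper ideals,
the main theorem of \cite{drucker} is:

\begin{thm}[Drucker]\label{thm:main}
If there is a measurable cardinal, then rectangular Borel canonization holds
for every proper $\sigma$-ideal, and its strong form holds for every ccc
$\sigma$-ideal.
\end{thm}

Drucker assigns a rank $\delta(x)$ to each section and bounds it on the
points $x$ generic over a countable model $M$. The hard step is to show that
$M[x]$ believes $A_{x}$ to be Borel. For this he lifts the measure to $M[x]$
by the Levy--Solovay theorem, iterates ultrapowers of $M[x]$ through
$\omega_{1}$ steps, and collapses an ordinal over the last model. He then
applies Shoenfield's theorem and the Martin--Solovay theorem on
$\Sigma^{1}_{3}$ absoluteness.

Chan \cite{chan} independently obtained the result, stated for equivalence
relations, from the weaker assumption that every set in
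$H_{(2^{\aleph_{0}})^{+}}$ has a sharp. His proof also rests on iterable
structures, and on showing that forcing with $\PI$ keeps all classes Borel.
Chan and Magidor \cite{chan-magidor} reach all relations in $L(\mathbb{R})$
from larger cardinals, using homogeneous trees, games and generic
absoluteness.

\subsection{The results of this paper}

We prove Theorem \ref{thm:main} without the hard step. There is no need for a
model to believe that $A_{x}$ is Borel, or that $\delta(x)$ is countable. It
is enough that the model can \emph{define} the ordinal $\delta(x)$, for then
some condition decides it.

Section 2 states the textbook facts we use. In Section 3 we recall the rank
and show, from a measurable cardinal, that the rank of any analytic set is
constant on an $I$-positive Borel set (Proposition \ref{prop:constant}).
Theorem \ref{thm:main} follows by applying the boundedness theorem to a
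single section. The proof involves no ultrapowers, no preservation of large
cardinals under forcing, and no absoluteness beyond $\Sigma^{1}_{1}$.

Several ingredients are borrowed. The rank comes from \cite{drucker}, as does
the idea of examining it by collapsing an ordinal over a model containing all
countable ordinals. Points generic over such a model, namely $L[z]$, are
already used in \cite{ikegami}. For the definability of countable ranks in
inner models, see \cite{kms,csw}. The hull in Lemma \ref{lem:hull} is
Rowbottom's construction \cite{rowbottom}. Our contribution is to force over
that hull and decide the rank there.

\section{Preliminaries}

Theorem \ref{thm:main} is trivial for countable $X$ and is invariant under
Borel isomorphism, so from now on $X=\omega^{\omega}$.

\subsection{Forcing with Ideals}\label{sub:ideals}

Let $\kappa$ be inaccessible, and let $N\preceq V_{\kappa}$ be a model of any
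size with $\PI\in N$. A point $x\in X$ is \emph{$N$-generic} if
$\{p\in\PI\cap N:x\in p\}$ is a filter on $\PI\cap N$ which meets every dense
subset of $\PI$ belonging to $N$. This depends only on which elements and
which subsets of $\PI$ belong to $N$. We use properness through its usual
reformulation for ideals:

\begin{fact}[{\cite[Proposition 2.2.2]{zapletal}}]\label{fact:proper}
If $I$ is proper, $N$ as above is countable and $p\in\PI\cap N$, then the
$N$-generic points of $p$ form an $I$-positive Borel set.
\end{fact}

This is usually stated for submodels of a large enough $H_{\theta}$. Any
regular $\theta>2^{2^{\aleph_{0}}}$ is large enough (see \cite{abraham}), and
$V_{\kappa}=H_{\kappa}$.

Let $\pi:N\to M$ be the transitive collapse, so that $M\models ZFC$. An
$N$-generic point $x$ gives a filter
\[
G_{x}=\{\pi(p):p\in\PI\cap N,\ x\in p\}
\]
which is $\pi(\PI)$-generic over $M$. The canonical name for the generic real
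puts $(n,k)$ into that real at each condition contained in $\{z:z(n)=k\}$.
Write $\dot{x}\in M$ for the image of this name under $\pi$. For every $n$,
the conditions on which $z(n)$ is constant are dense, so
$\dot{x}^{G_{x}}=x$ for every $N$-generic $x$.

\subsection{Trees and partitions}

Trees are nonempty. A well founded tree $S$ on $\omega$ carries a unique
function $r$ with $r(s)=\sup\{r(s^{\frown}n)+1:s^{\frown}n\in S\}$, and we
set $\rk(S)=r(\emptyset)<\omega_{1}$. For ill founded $S$ we set
$\rk(S)=\infty$. For countable $\alpha$, the set of trees of rank less than
$\alpha$ is Borel.

\begin{fact}[Boundedness, {\cite[Section 31]{kechris}}]\label{fact:bounded}
The ranks of the members of an analytic set of well founded trees on $\omega$
have a countable upper bound.
\end{fact}

\begin{fact}[Mostowski, {\cite[Chapter 25]{jech}}]\label{fact:mostowski}
A $\Sigma^{1}_{1}$ statement is absolute for every transitive model of $ZFC$
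containing its parameters.
\end{fact}

\begin{fact}[{\cite[Chapter 10]{jech}}]\label{fact:ramsey}
A measurable cardinal $\kappa$ is inaccessible. For every coloring of
$[\kappa]^{<\omega}$ with fewer than $\kappa$ colors, there is
$H\subseteq\kappa$ of size $\kappa$ such that the color of
$a\in[H]^{<\omega}$ depends only on $|a|$.
\end{fact}

\section{Ranks for Analytic Sets}

Fix an analytic set $A\subseteq X^{2}$. For now nothing is assumed about its
sections. Choose a tree $T$ on $\omega\times\omega\times\omega$ such that
$(x,y)\in A$ exactly when
\[
T_{xy}=\{s\in\omega^{<\omega}:(x{\restriction}|s|,\,y{\restriction}|s|,\,s)\in T\}
\]
is ill founded.

\begin{defn}
The \emph{rank} of $x\in X$ is the ordinal
\[
\delta(x)=\sup\{\rk(T_{xy})+1:y\notin A_{x}\}\leq\omega_{1}.
\]
\end{defn}

We first check that a transitive model can recognize which ordinals
contribute to this supremum, including those it considers uncountable.
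Consider the formulas
\begin{align*}
\varphi(T,x,\beta)&:\quad\text{there is $y\in\omega^{\omega}$ with $\rk(T_{xy})=\beta$},\\
\varphi^{*}(T,x,\beta)&:\quad\text{$\Coll(\omega,\beta+1)$ forces $\varphi(\check{T},\check{x},\check{\beta})$},
\end{align*}
where $\Coll(\omega,\beta+1)$ consists of the finite partial functions from
$\omega$ to $\beta+1$.

\begin{lem}\label{lem:rank}
Let $W$ be a transitive model of $ZFC$ with $T,x,\beta\in W$, where $\beta$
is an ordinal countable in $V$. Then $\varphi(T,x,\beta)$ holds if and only
if $W\models\varphi^{*}(T,x,\beta)$.
\end{lem}

\begin{proof}
The formula $\varphi$ says that there are $y$ and $r:T_{xy}\to\beta+1$ such
that $r$ satisfies the rank recursion and $r(\emptyset)=\beta$. This is
$\Sigma^{1}_{1}$ in $T$, $x$ and any real coding $\beta+1$.

Let $g\subseteq\Coll(\omega,\beta+1)$ be generic over $V$, and hence over
$W$. Each of $V$ and $W[g]$ contains a real coding $\beta+1$. By Fact
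\ref{fact:mostowski} each of them agrees with $V[g]$ about $\varphi$, so they
agree with each other. Thus if $W\models\varphi^{*}$, then $\varphi$ holds in
$V$. Otherwise some condition forces $\neg\varphi$ over $W$, and taking $g$
to contain it shows that $\varphi$ fails in $V$.
\end{proof}

\subsection{Deciding the rank}

We would like to force over a model with two features:
\begin{itemize}
\item It has many ordinals, so that by Lemma \ref{lem:rank} its generic
extensions compute $\delta$.
\item It has the same generic points as a countable model, so that Fact
\ref{fact:proper} applies to it.
\end{itemize}
Finding such a model is the only task of the measurable cardinal.

\begin{lem}\label{lem:hull}
Let $\kappa$ be measurable, $I$ proper and $B\in\PI$. There is
$N\preceq V_{\kappa}$ with $T,B,\PI\in N$ and $|N\cap\kappa|=\kappa$, such
that the $N$-generic points of each $p\in\PI\cap N$ form an $I$-positive
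Borel set.
\end{lem}

\begin{proof}
Fix Skolem functions for $(V_{\kappa},\in)$. For $a\subseteq\kappa$, let
$N_{a}$ be the Skolem hull of $a\cup\{T,B,\PI\}$, and let
\[
c(a)=N_{a}\cap\bigl(\PI\cup\mathcal{P}(\PI)\bigr).
\]
As $\kappa$ is inaccessible, $c$ takes fewer than $\kappa$ values. By Fact
\ref{fact:ramsey} there is $H\subseteq\kappa$ of size $\kappa$ such that for
finite $a\subseteq H$, the value $c(a)$ depends only on $|a|$. Call it
$c_{|a|}$.

The hull of a set is the union of the hulls of its finite subsets, so
$c(K)=\bigcup_{n}c_{n}$ for every infinite $K\subseteq H$. Take $K$ countably
infinite. Then $c(H)=c(K)$, so $N=N_{H}$ has the same conditions and the same
generic points as the countable model $N_{K}$. Now apply Fact
\ref{fact:proper} to $N_{K}$.
\end{proof}

\begin{prop}\label{prop:constant}
If there is a measurable cardinal and $I$ is proper, then every $B\in\PI$ has
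a subset $C\in\PI$ on which $\delta$ is constant.
\end{prop}

\begin{proof}
Take $N$ from Lemma \ref{lem:hull}, and let $\pi:N\to M$ and $\dot{x}$ be as
in Section \ref{sub:ideals}. Then $\pi(T)=T$ and $\kappa\subseteq M$. In
particular the ordinal $\lambda=\omega_{1}^{V}$ belongs to $M$, and we may
use it as a parameter there. The conditions deciding a given name for an
ordinal are dense. So there are $p\in\PI\cap N$ with $p\subseteq B$ and an
ordinal $\alpha$ such that, in $M$,
\[
\pi(p)\Vdash\ \sup\{\beta+1:\beta<\check{\lambda}\text{ and }
\varphi^{*}(\check{T},\dot{x},\beta)\}=\check{\alpha}.
\]
Let $C\in\PI$ be the set of $N$-generic points of $p$. If $x\in C$, then
$\pi(p)\in G_{x}$ and $\dot{x}^{G_{x}}=x$. The forcing theorem and Lemma
\ref{lem:rank} give
\begin{align*}
\alpha&=\sup\{\beta+1:\beta<\lambda\text{ and }M[G_{x}]\models\varphi^{*}(T,x,\beta)\}\\
&=\sup\{\beta+1:\beta<\omega_{1}\text{ and }\varphi(T,x,\beta)\}=\delta(x).\qedhere
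\end{align*}
\end{proof}

\subsection{Rectangular Borel canonization of proper and ccc ideals}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the sections of $A$ are Borel and that $I$ is proper. Given
$B\in\PI$, use Proposition \ref{prop:constant} to find $C\subseteq B$ in
$\PI$ on which $\delta$ has a constant value $\alpha$. Pick $x_{0}\in C$.
Since $A_{x_{0}}$ is Borel, $\{T_{x_{0}y}:y\notin A_{x_{0}}\}$ is an analytic
set of well founded trees. By Fact \ref{fact:bounded},
$\alpha=\delta(x_{0})$ is countable. Hence
\[
A\cap(C\times X)=\{(x,y)\in C\times X:\rk(T_{xy})\geq\alpha\}
\]
is Borel.

Now let $I$ be ccc, and therefore proper. We have just seen that
\[
D=\{C\in\PI:A\cap(C\times X)\text{ is Borel}\}
\]
is dense in $\PI$. A maximal family of pairwise disjoint members of $D$ is
countable, so its union $C$ is in $D$. The Borel set $X\setminus C$ contains
no member of $D$, so by density it belongs to $I$.
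\end{proof}

\begin{rem}
Since Proposition \ref{prop:constant} assumes nothing about the sections, the
proof gives a dichotomy for every analytic $A$. Each $B\in\PI$ has a subset
$C\in\PI$ such that either $A\cap(C\times X)$ is Borel (when
$\alpha<\omega_{1}$), or no section $A_{x}$ with $x\in C$ is Borel (when
$\alpha=\omega_{1}$).
\end{rem}

\begin{rem}
Measurability was used only through Fact \ref{fact:ramsey}, so the same proof
works with a Ramsey cardinal. That a Ramsey cardinal suffices was already
shown in \cite{chan}.
\end{rem}

\end{document}
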